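\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cond}[1]{\medskip\noindent\textbf{#1}.}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1)}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\MSE}{MSE}
\DeclareMathOperator{\tr}{tr}

\title{Constrained maximum likelihood estimation for Gaussian processes\\ under increasing-domain asymptotics}
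\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a stationary Gaussian process on $\R^d$ that is conditioned to satisfy one-sided or two-sided bounds at every point of a domain, and is observed with noise. Under fixed-domain asymptotics, such constraints are known to have a negligible effect on covariance parameter estimation and on prediction. We prove that their effect is of first order when the domain grows. The usual maximum likelihood estimator is then inconsistent, whereas the constrained maximum likelihood estimator is $\sqrt n$-consistent, asymptotically normal and efficient. This holds in every dimension, for bounds of any width, and for irregular designs under an identifiability condition that we verify for sufficiently fine designs. The covariance models covered include the Mat\'ern model with unknown mean, variance, anisotropy, smoothness and nugget. We also show that constrained Kriging with estimated parameters is asymptotically optimal, that unconstrained Kriging is not, and that the constraints may be discretized at a polynomial number of knots.
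\end{abstract}

\section{Introduction}

Gaussian processes are a standard model for an unknown function in spatial statistics, computer experiments and machine learning \cite{Stein}. The function is often known in advance to be positive or to lie between two bounds, as for a concentration or a proportion. A common way of using this knowledge is to condition the process on the corresponding inequalities \cite{DVM,MB,LLBDR,Jensen26}.

Estimators of the covariance function are studied in two frameworks. Under fixed-domain asymptotics, the observation points become dense in a bounded set, and only the microergodic parameters can be estimated consistently \cite{Stein,Zhang}. General results in this setting have recently been obtained in \cite{Castruccio,SW}. Under increasing-domain asymptotics, the domain grows with the sample size. For unconstrained processes, the maximum likelihood estimator (MLE) of all identifiable parameters is then asymptotically normal, by the theorem of Mardia and Marshall \cite{MM} and later work such as \cite{Bachoc14}.

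For constrained processes, L\'opez-Lopera, Bachoc, Durrande and Roustant \cite{LLBDR} proposed to maximize the density of the observations given the constraints. This defines the constrained maximum likelihood estimator (cMLE). The closest work to ours is that of Bachoc, Lagnoux and L\'opez-Lopera \cite{BLL}, who found its fixed-domain limit law for a variance parameter and for the Mat\'ern and Wendland microergodic parameters. They showed that the cMLE and the MLE have the same limit, and that predictions with and without the constraints are asymptotically equivalent. The reason is that the constraints hold with a fixed positive probability, and that dense observations eventually reveal this event. Their simulations nevertheless favor the cMLE for small samples. These results do not say when the constraints have to be taken into account, nor whether the cMLE is valid in that case.

We answer both questions for bound constraints and noisy observations, by letting the domain grow. After rescaling, this describes any domain that contains many correlation lengths. We show that the MLE is inconsistent (Theorem \ref{th:mle}). Our main result, Theorem \ref{th:cmle}, is a Mardia--Marshall theorem for the constrained model: the model is locally asymptotically normal, and the global maximizer of the constrained likelihood is asymptotically normal and efficient. The constraints are imposed on a continuum of points, all parameters are estimated jointly, and no assumption is made on the sign or the strength of the correlations. Proposition \ref{pr:pred} shows that the constraints also improve prediction at first order. To our knowledge, no limit law was available for the cMLE in a regime where it differs from the MLE.

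The conditioning event is now typically exponentially rare, so Gaussian results cannot be transferred. The conditioned process is a non-Gaussian and, in general, non-Markov Gibbs field. For partially observed lattice Gibbs fields, consistency is proved in \cite{CG}; asymptotic normality for Gibbs models is usually obtained under weak interaction conditions, as in \cite{Jensen93}. There is a further difficulty here. Processes with different variances or smoothness have mutually singular laws, so there is no complete-data likelihood to differentiate. Even the dependence of the constraint probability on the covariance is delicate; see \cite{FFM} for continuity of its exponential rate when $d=1$.

Our proof rests on three estimates. The first is a covariance inequality that is uniform in the constraints. It combines the Helffer--Sj\"ostrand representation \cite{HS} with the conjugation argument of Combes and Thomas \cite{CT}, a combination that is well known in statistical mechanics (see \cite{BL} for a recent use). The second bounds the force exerted by the constraints, in the spirit of Gaussian surface measures \cite{AM}. From these two we derive the third, which writes the score as a sum of almost local terms that are H\"older continuous in the parameter. Identifiability is obtained from an identity that does not involve the normalizing constant, an idea also found in score matching \cite{Hyv}.

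Section \ref{sec:frame} defines the model and the estimators. The main results are stated in Section \ref{sec:main} and applied to the Mat\'ern model in Section \ref{sec:matern}. Section \ref{sec:ext} treats prediction and discretized constraints, and Section \ref{sec:ccl} discusses what remains open. The appendices contain the proofs.

\section{Gaussian processes under bound constraints}\label{sec:frame}

\subsection{Framework}

The parameter $\theta=(m,\vartheta,\tau)$ ranges over a product $\Theta\subset\R^p$ of compact intervals, on which $\tau>0$. Under $\P_\theta$, $Y$ is a continuous stationary Gaussian process on $\R^d$ with mean $m$ and covariance function $k_\vartheta(x)=\int e^{\mathrm i\omega\cdot x}f_\vartheta(\omega)\,d\omega$. We observe
\[
y_i=Y(x_i)+\tau\epsilon_i,\qquad i=1,\dots,n,
\]
where the $\epsilon_i$ are standard Gaussian variables, independent of each other and of $Y$. The points $x_i$ are deterministic and may depend on $n$.

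Let $-\infty<\ell<u\le+\infty$ be known. An upper bound alone reduces to this case by a change of sign. For a compact set $D\subset\R^d$, let
\[
\cE(D)=\{v:\ \ell\le v(x)\le u\ \text{for all }x\in D\},\qquad \P^D_\theta=\P_\theta(\,\cdot\mid Y\in\cE(D)).
\]
The conditioning event has positive probability under the assumptions below. The data follow $\P^{D_n}_{\theta_0}$, where $\theta_0$ is an interior point of $\Theta$ and $D_n$ is a known compact set. The main example is $D_n=[0,L_n]^d$ with $L_n\to\infty$, but finite sets of knots are also allowed.

Let $\Sigma_\theta=[k_\vartheta(x_i-x_{i'})]_{i,i'}+\tau^2I_n$. The MLE $\bar\theta_n$ is any measurable maximizer over $\Theta$ of
\[
\cL_n(\theta)=-\tfrac n2\ln(2\pi)-\tfrac12\ln\det\Sigma_\theta-\tfrac12(y-m\one)^\top\Sigma_\theta^{-1}(y-m\one).
\]
The cMLE $\widehat\theta_n$ is any measurable maximizer over $\Theta$ of the log-density of $y$ under $\P^{D_n}_\theta$,
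\begin{equation}\label{eq:clik}
\cL_{n,c}(\theta)=\cL_n(\theta)-\ln\P_\theta(Y\in\cE(D_n))+\ln\P_\theta(Y\in\cE(D_n)\mid y).
\end{equation}

\subsection{Notation}

We write $\P^c=\P_{\theta_0}^{D_n}$ and $\E^c$ for its expectation. Convergence in distribution and $o_\P(1)$ refer to $\P^c$. The Kullback--Leibler divergence between the laws of $y$ is $\KL_n(\theta,\theta')=\E^{D_n}_\theta[\cL_{n,c}(\theta)-\cL_{n,c}(\theta')]$. For $j\in\Z^d$, $Q_j=j+[0,1)^d$, and $B(z,\rho)$ is the closed Euclidean ball. The letters $C,K$ denote large constants and $c,\gamma$ small positive constants. They may change from line to line, and never depend on $n$, $\theta$, $y$ or the constraint set.

\subsection{Conditions on the observation points}

\cond{Condition-Design} There is a constant $C_0$ such that, for all $n$, each cube $Q_j$ contains at most $C_0$ observation points and $D_n$ meets at most $C_0n$ of these cubes.

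\medskip
No minimal spacing is required. We say that $z\in\Z^d$ is \emph{$h$-resolved} if every open axis-parallel cube of side $h$ contained in $B(z,1/h)$ contains an observation point.

\cond{Condition-Resolution$(h)$} There is $c_0>0$ such that, for $n$ large, at least $c_0n$ points of $\Z^d$ are $h$-resolved.

\medskip
We use this condition only for identifiability, and with a fixed $h$. It holds for regular or perturbed grids of small enough fixed mesh on growing cubes. It also holds for clustered designs of arbitrarily low average density, since it concerns only a fraction of the domain.

\section{Covariance parameter estimation}\label{sec:main}

\subsection{Model and assumptions}

\cond{Condition-Spec} We have $f_\vartheta=e^{\psi_\vartheta}$, where $\psi_\vartheta$ is real and even on $\R^d$, and twice differentiable in $\vartheta$. For some $b>0$, the functions $\partial_\vartheta^\alpha\psi_\vartheta$, $|\alpha|\le2$, extend holomorphically to $\{\omega\in\mathbb C^d:|\mathrm{Im}\,\omega|<b\}$, are continuous in $(\vartheta,\omega)$, and satisfy there
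\[
|\nabla_\omega\psi_\vartheta(\omega)|\le C,\qquad|\partial^\alpha_\vartheta\psi_\vartheta(\omega)|\le C\ln(2+|\omega|).
\]
Moreover, $f_\vartheta(\omega)\le C(1+|\omega|)^{-d-2\beta_0}$ on $\R^d$, for some $\beta_0\in(0,1]$.

\medskip
The logarithmic factor allows the smoothness of $Y$ to be one of the parameters. As in the unconstrained theory \cite{MM,Bachoc14}, the observations must also identify $\theta$.

\cond{Condition-Ident} There is $c>0$ such that $\KL_n(\theta_0,\theta)\ge cn|\theta-\theta_0|^2$ for all $\theta\in\Theta$ and all large $n$.

\medskip
This condition involves the conditioned law, which is not explicit. The next proposition reduces it to elementary conditions on the spectral densities and on the design.

\begin{proposition}\label{pr:ident}
Assume Condition-Spec. Assume that $\vartheta\mapsto f_\vartheta$ is one-to-one and that, for each $\vartheta$, the partial derivatives of $f_\vartheta$ in $\vartheta$ are linearly independent functions. Then there is $h_0>0$, depending only on the parametric family and on $\ell,u$, such that Condition-Design and Condition-Resolution$(h_0)$ imply Condition-Ident.
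\end{proposition}

\subsection{Inconsistency of the maximum likelihood estimator}

\begin{theorem}\label{th:mle}
Assume Condition-Spec and Condition-Design, with $x_1,\dots,x_n\in D_n=[0,L_n]^d$. Assume that one component of $\vartheta$ is a variance $\sigma^2$, in the sense that $f_\vartheta/\sigma^2$ depends only on the other components. Then there is $\varepsilon>0$ such that $\P^c(|\bar\theta_n-\theta_0|\ge\varepsilon)\to1$.
\end{theorem}

There is no exceptional value of $\theta_0$, $\ell$ or $u$ for which the effects of the constraints cancel.

\subsection{Asymptotic distribution of the constrained maximum likelihood estimator}

\begin{theorem}\label{th:cmle}
Assume Condition-Spec, Condition-Design and Condition-Ident. Then $\cL_{n,c}$ is continuously differentiable. Let $\Delta_n=n^{-1/2}\nabla_\theta\cL_{n,c}(\theta_0)$, and let $J_n=\E^c[\Delta_n\Delta_n^\top]$ be the Fisher information per observation.
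\begin{itemize}
\item[(i)] For $n$ large, $cI_p\preceq J_n\preceq CI_p$. Moreover, $J_n^{-1/2}\Delta_n\xrightarrow{\cL}\mathcal N(0,I_p)$ and, for every $M<\infty$,
\begin{equation}\label{eq:lan}
\sup_{|t|\le M}\Big|\cL_{n,c}\big(\theta_0+t/\sqrt n\big)-\cL_{n,c}(\theta_0)-t^\top\Delta_n+\tfrac12t^\top J_nt\Big|=o_\P(1).
\end{equation}
\item[(ii)] We have $\sqrt n(\widehat\theta_n-\theta_0)=J_n^{-1}\Delta_n+o_\P(1)$ and, with convergence of all moments,
\[
\sqrt n\,J_n^{1/2}(\widehat\theta_n-\theta_0)\xrightarrow[n\to\infty]{\cL}\mathcal N(0,I_p).
\]
\item[(iii)] We have $2\big(\cL_{n,c}(\widehat\theta_n)-\cL_{n,c}(\theta_0)\big)\xrightarrow{\cL}\chi^2_p$.
\end{itemize}
\end{theorem}

Part (i) is local asymptotic normality. Together with (ii), it shows that the cMLE is efficient in the sense of H\'ajek and Le Cam \cite[Chapter 8]{vdV}, along every subsequence on which $J_n$ converges. Part (iii) gives confidence regions that do not require computing $J_n$.

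\section{The Mat\'ern model}\label{sec:matern}

The anisotropic Mat\'ern model has spectral density
\[
f_\vartheta(\omega)=\sigma^2\,\frac{\Gamma(\nu+d/2)\,(\det A)^{1/2}}{\Gamma(\nu)\,\pi^{d/2}}\,(1+\omega^\top A\omega)^{-\nu-d/2},
\]
where $\sigma^2>0$, $\nu>0$ and $A$ is positive definite. We let $\vartheta$ consist of $\sigma^2$, $\nu$ and the entries of the Cholesky factor of $A$. In the isotropic model, $A=\rho^2I_d$ and $\vartheta=(\sigma^2,\nu,\rho)$.

\begin{corollary}\label{co:matern}
Consider either Mat\'ern model, in any dimension, with any bounds $\ell<u$. There is $h_0>0$ such that the following holds. If $x_1,\dots,x_n\in D_n=[0,L_n]^d$ satisfy Condition-Design and Condition-Resolution$(h_0)$, then the MLE of $(m,\vartheta,\tau)$ is inconsistent, and the cMLE satisfies all the conclusions of Theorem \ref{th:cmle}.
\end{corollary}

\section{Extensions}\label{sec:ext}

\subsection{Results on prediction}

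Let $\widehat Y_\theta(x)=\E_\theta[Y(x)\mid y]$ and $\widehat Y_{c,\theta}(x)=\E_\theta^{D_n}[Y(x)\mid y]$ be the usual and the constrained Kriging predictors. For a predictor $Z$, let $\MSE_x(Z)=\E^c[(Z-Y(x))^2]$. This error is minimized by $\widehat Y_{c,\theta_0}(x)$, and its minimum is bounded uniformly in $x$ and $n$.

\begin{proposition}\label{pr:pred}
Under the assumptions of Theorem \ref{th:cmle}, the following holds for $n$ large.
\begin{itemize}
\item[(i)] For all $x\in\R^d$, $\MSE_x(\widehat Y_{c,\widehat\theta_n}(x))\le\MSE_x(\widehat Y_{c,\theta_0}(x))+C/n$.
\item[(ii)] There are $\rho_1,c>0$ such that, for every estimator $\widetilde\theta$ with values in $\Theta$ and every $x\in D_n$ within distance $\rho_1$ of an observation point,
$\MSE_x(\widehat Y_{\widetilde\theta}(x))\ge\MSE_x(\widehat Y_{c,\theta_0}(x))+c$.
\end{itemize}
\end{proposition}

Thus no choice of parameters in the usual Kriging predictor makes up for ignoring the constraints.

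\subsection{Discretized constraints}

In computations, the constraints are imposed at finitely many knots. The effect of this step on the cMLE is raised as a question in \cite{BLL}. Let $\widetilde D_n\subset D_n$ be a finite set such that every point of $D_n$ is within distance $e_n$ of $\widetilde D_n$. Let $\widetilde\theta_n$ maximize \eqref{eq:clik} with $D_n$ replaced by $\widetilde D_n$. The data still follow $\P^{D_n}_{\theta_0}$.

\begin{proposition}\label{pr:knots}
Assume the hypotheses of Proposition \ref{pr:ident}, Condition-Design and Condition-Resolution$(h_0)$. If $e_n=O(n^{-1/\beta'})$ for some $0<\beta'<\beta_0$, then $\sqrt n(\widetilde\theta_n-\widehat\theta_n)=o_\P(1)$.
\end{proposition}

\section{Concluding remarks}\label{sec:ccl}

The results of \cite{BLL} and those above describe two different situations. Bound constraints can be ignored when the observations determine the function almost exactly, on a domain of fixed size. They cannot be ignored when the domain contains many correlation lengths and some uncertainty remains in each of them. In that case the bias of the MLE does not vanish with more data, and the cMLE is an efficient replacement.

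Several cases are not covered. We need $\tau>0$, because our bounds on the score deteriorate as $\tau\to0$. Monotonicity and convexity constraints act on derivatives of $Y$, whose spectral densities vanish at the origin, and the proof of Lemma \ref{le:cov} then fails. Condition-Spec excludes the squared exponential covariance. Finally, the resolution $h_0$ is not explicit, and we do not claim that the mesh in Proposition \ref{pr:knots} is optimal.

\appendix

\section{Additional notation and intermediate results}

Condition-Spec and Condition-Design are assumed throughout the appendices. We fix $0<\beta<\beta_1<\beta_0$. The symbol $\partial$ denotes the derivative with respect to any one component of $\theta$.

\subsection{White noise representation}

Let $\widehat g(\omega)=\int g(x)e^{-\mathrm i\omega\cdot x}dx$, and let $\ip\cdot\cdot$ and $\|\cdot\|$ refer to $L^2(\R^d)$. Define the real even function $q$ by $\widehat q=(2\pi)^{d/2}e^{\psi_\vartheta/2}$, and put $q_x=q(\cdot-x)$. With a white noise $W$ of law $P$, we realize all the processes on one space:
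\[
Y(x)=m+W(q_x),\qquad U(x):=\partial Y(x)=\partial m+W(\partial q_x).
\]
Fix $a>0$ so small that $2a\sqrt d<b$ and
\begin{equation}\label{eq:a}
\big|\big(\widehat q(\xi+\mathrm i\eta)/\widehat q(\xi)\big)^{\pm1}-1\big|\le1/4\qquad\text{for }\xi,\eta\in\R^d,\ |\eta|\le a.
\end{equation}
This is possible because $\nabla_\omega\psi_\vartheta$ is bounded. Set $|g|_z=\|e^{a|\cdot-z|}g\|$, so that $|\ip g{g'}|\le e^{-a|z-z'|}|g|_z|g'|_{z'}$.

By the Paley--Wiener theorem, $e^{\eta\cdot x}q$ has Fourier transform $\widehat q(\cdot+\mathrm i\eta)$ for $|\eta|<b$. Since $e^{2a|x|}\le\sum_{k,\pm}e^{\pm2a\sqrt d\,x_k}$, Plancherel's formula and Condition-Spec give
\begin{equation}\label{eq:q}
|\partial^\alpha q_x|_x\le C,\qquad|\partial^\alpha(q_x-q_{x'})|_x\le C|x-x'|^{\beta_1}\qquad(|\alpha|\le2,\ |x-x'|\le1).
\end{equation}
In particular, $k_\vartheta$ and $\partial k_\vartheta$ decay exponentially. By Condition-Design, in operator norm,
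\begin{equation}\label{eq:Sigma}
cI_n\preceq\Sigma_\theta\preceq CI_n,\qquad\|\Sigma_\theta-\Sigma_{\theta'}\|\le C|\theta-\theta'|.
\end{equation}

For $\varphi\in C_c^\infty(B(z,\rho))$, define $w_\varphi$ and $\zeta_\varphi$ by $\widehat w_\varphi=\widehat\varphi/\widehat q$ and $\widehat\zeta_\varphi=\widehat\varphi/\widehat q^{\,2}$. Then
\[
\ip{w_\varphi}{q_x}=\varphi(x),\qquad W(w_\varphi)=\int(Y-m)\zeta_\varphi,\qquad\|w_\varphi\|^2=\int\varphi\zeta_\varphi=(2\pi)^{-2d}\int|\widehat\varphi|^2/f_\vartheta.
\]
Since $1/\widehat q$ grows at most polynomially, the argument for \eqref{eq:q} also gives
\begin{equation}\label{eq:w}
|\partial^\alpha w_\varphi|_z+\int e^{a|x-z|}|\partial^\alpha\zeta_\varphi(x)|\,dx\le C_\rho\|\varphi\|_{C^K}\qquad(|\alpha|\le1).
\end{equation}
Every such $\varphi$ lies in the Cameron--Martin space of $Y$. Choosing $\varphi$ with $\ell<m+\varphi<u$ on $D$ shows that $\P_\theta(Y\in\cE(D))>0$.

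We write $\nabla$ for the Malliavin gradient, so that $\nabla W(g)=g$. The variables $F,G,H$ below belong, with their gradients, to every $L^k(P)$. Smooth functions of finitely many $W(g)$, with bounded derivatives, are dense in this class. The class contains almost surely finite suprema of families $W(g_t)$, whose gradients have norm at most $\sup_t\|g_t\|$; see \cite[Chapter 5]{Bog}.

Fix $\chi\in C_c^\infty(B(0,\rho_0))$, with $\rho_0=2\sqrt d$ and $\chi\ge0$, such that the functions $\chi_j=\chi(\cdot-j)$, $j\in\Z^d$, sum to one. Let $N_j$ be the sum of the $C^\beta$ norms on $B(j,2\rho_0)$ of $Y$ and of its $p$ derivatives $U$. By \eqref{eq:q}, $\|\nabla N_j\|\le C$.

\subsection{Penalized measures}

Let $\delta=\min(1,(u-\ell)/10)$. A \emph{penalty} is a finite sum $\Phi=\sum_sV_s(Y(s))$ over points $s\in\R^d$. Each $V_s\ge0$ is smooth and convex, has a bounded second derivative, vanishes on $[\ell+3\delta,u-3\delta]$ and, if $u<\infty$, is symmetric about $(\ell+u)/2$. We abbreviate $V_s'(Y(s))$ to $V'_s$.

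A \emph{prior measure} has density proportional to $e^{-\Phi}$ with respect to $P$. A \emph{posterior measure} has density proportional to $e^{-\Phi-\Psi}$, where
\[
\Psi=\sum_i\Psi_i,\qquad\Psi_i=\frac{(y_i-Y(x_i))^2}{2\tau^2}+\ln\tau,
\]
and $y\in\R^n$ is fixed. In this appendix, $\E$, $\Cov$ and the $L^k$ norm $\|\cdot\|_k$ refer to the measure $\mu$ under consideration. For posterior measures, let
\[
R(z)=1+\max_i\frac{|y_i|}{1+|x_i-z|},\qquad\text{so that}\quad R(z')\le(1+|z-z'|)R(z).
\]
For prior measures, we put $R=1$ and omit all sums over $i$. \emph{The constants below do not depend on $\Phi$. For prior measures they do not depend on the design either.}

Penalties approximate the constraints as follows. Let $V$ be smooth and convex, with $V''$ bounded, and vanish exactly on $(-\infty,0]$. Let $S_k$ be increasing finite subsets of $D$ with dense union. For $t\ge-3\delta$, put
\begin{equation}\label{eq:pen}
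\Phi_k^{D,t}=k\sum_{s\in S_k}\big[V(\ell-t-Y(s))+V(Y(s)-u-t)\big],
\end{equation}
without the second term if $u=\infty$. As $k\to\infty$, $\exp(-\Phi_k^{D,t})$ decreases to the indicator of $\{\ell-t\le Y\le u+t\text{ on }D\}$. By dominated convergence, \eqref{eq:conc} and Lemmas \ref{le:cov} and \ref{le:mom} below therefore also hold under $\P_\theta^D$.

We use two classical facts. First, a probability measure with a log-concave density with respect to a standard Gaussian measure is the image of that measure under a $1$-Lipschitz map \cite{Caf}, which is nondecreasing in dimension one. The dimension-free Gaussian inequalities \cite{Pisier} thus give, for $k\ge2$,
\begin{equation}\label{eq:conc}
\Var F\le\E\|\nabla F\|^2,\qquad\|F-\E F\|_k\le C_k\big\|\|\nabla F\|\big\|_k,\qquad\ln\E e^{F-\E F}\le\tfrac12\sup\|\nabla F\|^2.
\end{equation}
These also hold for functions of $(W,\epsilon)$. Second, Gaussian integration by parts in the direction $w_\varphi$ gives
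\begin{equation}\label{eq:ibp}
\E\Big[H\sum_sV'_s\varphi(s)\Big]=\E\big[\ip{\nabla H}{w_\varphi}-H\Lambda_\varphi\big],\qquad\Lambda_\varphi=W(w_\varphi)+\tau^{-2}\sum_i\varphi(x_i)(Y(x_i)-y_i).
\end{equation}

\subsection{Decay of correlations and moment bounds}

\begin{lemma}\label{le:cov}
Let $\mu$ have density proportional to $\exp(-\sum_sV_s(Y(s)))$, where the finitely many $V_s$ are arbitrary smooth convex functions with bounded second derivatives. If $\nabla F=\sum_lX_l$ and $\nabla G=\sum_{l'}X'_{l'}$ are finite sums, then for any points $z_l,z'_{l'}$,
\[
|\Cov(F,G)|\le C\sum_{l,l'}e^{-c|z_l-z'_{l'}|}\,\big\||X_l|_{z_l}\big\|_2\,\big\||X'_{l'}|_{z'_{l'}}\big\|_2 .
\]
\end{lemma}

\begin{proof}
Let $\|\cdot\|_\mu$ and $\ip\cdot\cdot_\mu$ refer to $L^2(\mu;L^2(\R^d))$. Since $\|\one_{Q_j}g\|\le Ce^{-a|j-z|}|g|_z$, it suffices to prove
\begin{equation}\label{eq:cubes}
|\Cov(F,G)|\le C\sum_{j,k\in\Z^d}e^{-a|j-k|}\|\one_{Q_j}\nabla F\|_\mu\|\one_{Q_k}\nabla G\|_\mu.
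\end{equation}
By density, we may assume that $F$ and $G$ are smooth functions, with bounded derivatives, of the projection of $W$ on a finite-dimensional space containing the $q_s$. We restrict $\mu$ to this projection. Let $L\ge0$ be the self-adjoint operator associated with the Dirichlet form $\E\|\nabla F\|^2$. The Helffer--Sj\"ostrand representation \cite{HS} states that
\[
\Cov(F,G)=\ip{\nabla F}{(L+I+M)^{-1}\nabla G}_\mu,\qquad Mg=\sum_sV_s''(Y(s))\ip{q_s}gq_s .
\]
Here $M$ is bounded and nonnegative. We view $L+I+M$ as an operator on $L^2(\mu;L^2(\R^d))$, with $L$ acting on the random variable only.

Let $X=\one_{Q_k}\nabla G$, $h=(L+I+M)^{-1}X$, and $|\eta|\le a$. We have $h=(L+I)^{-1}(X-Mh)$ and $e^{\eta\cdot x}(X-Mh)$ is square integrable. Hence $v=e^{\eta\cdot x}h$ is square integrable and belongs to the domain of $L$. Let $T$ be the Fourier multiplier $\widehat q(\xi+\mathrm i\eta)/\widehat q(\xi)$. Since $q$ is real and even,
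\[
e^{\eta\cdot x}q_s=e^{\eta\cdot s}\,Tq_s,\qquad e^{-\eta\cdot x}q_s=e^{-\eta\cdot s}\,T^*q_s .
\]
The factors $e^{\pm\eta\cdot s}$ cancel in $e^{\eta\cdot x}Me^{-\eta\cdot x}$, so that
\[
(L+I)v+TMTv=e^{\eta\cdot x}X .
\]
Apply $T^{-1}$ and take the scalar product with $Tv$. With $v'=(L+I)^{1/2}v$, and since $T$ commutes with $L$,
\[
\ip{T^{-1}v'}{Tv'}_\mu+\ip{MTv}{Tv}_\mu=\ip{T^{-1}e^{\eta\cdot x}X}{Tv}_\mu .
\]
The second term is nonnegative, however large the $V_s''$ are. By \eqref{eq:a}, the first term is at least $\frac7{16}\|v'\|_\mu^2\ge\frac7{16}\|v\|_\mu^2$. Therefore $\|v\|_\mu\le4\|e^{\eta\cdot x}X\|_\mu$. Taking $\eta=a(j-k)/|j-k|$, or $\eta=0$ if $j=k$, gives $\|\one_{Q_j}h\|_\mu\le Ce^{-a|j-k|}\|X\|_\mu$. This proves \eqref{eq:cubes}.
\end{proof}

\begin{lemma}\label{le:mom}
For prior and posterior measures, $\|W(g)\|_k\le C_kR(z)|g|_z$ and $\|N_j\|_k\le C_kR(j)$.
\end{lemma}

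\begin{proof}
By \eqref{eq:conc}, it suffices to show that $|\E W(g)|\le CR(z)|g|_z$. The bound on $N_j$ then follows from \eqref{eq:q} and Kolmogorov's criterion. For a measure as in Lemma \ref{le:cov}, integration by parts gives
\begin{equation}\label{eq:mean}
\E W(g)=-\sum_s\E[V'_s]\ip{q_s}g .
\end{equation}
In particular, $\mathcal M=\sup_{z,g}|\E W(g)|/|g|_z$ is finite.

\step1 We first bound $\mathcal M$ for a prior measure and one special value $m_*$ of the mean. If $u<\infty$, take $m_*=(\ell+u)/2$. Then $\mathcal M=0$ by symmetry.

If $u=\infty$, take $m_*=\ell+A$ with $A$ large. Consider the penalties $t\Phi$, $t\in[0,1]$, and let $\kappa(t)=\max_j\sum_{s\in Q_j}\E|tV'_s|$. This function is continuous, $\kappa(0)=0$, and $\mathcal M\le C\kappa(t)$ by \eqref{eq:mean}. Suppose that $\kappa(t)\le1$. Then $\|\sup_{Q_j}|Y-m_*|\|_2\le C$, with $C$ independent of $A$. Let $\varphi\ge0$ be a translate of a fixed bump function, equal to one on $Q_j$. Let $H\in[0,1]$ be a smooth function of $\inf_{Q_j}Y$, equal to one below $\ell+3$ and to zero above $\ell+4$. All the $V'_s$ are nonpositive, and $H=1$ whenever $V'_s\ne0$ for some $s\in Q_j$. Hence \eqref{eq:ibp} gives
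\[
\sum_{s\in Q_j}\E|tV'_s|\le\E\big[HW(w_\varphi)-\ip{\nabla H}{w_\varphi}\big]\le C\mu\Big(\inf_{Q_j}Y\le\ell+4\Big)^{1/2}\le\frac C{A-4}.
\]
Fix $A$ so that this is at most $1/2$. Then $\kappa(t)\le1$ implies $\kappa(t)\le1/2$. By continuity, $\kappa(1)\le1/2$ and $\mathcal M\le C$.

\step2 We now move the mean from $m_*$ to $m$. By \eqref{eq:ibp} with $H=W(g)-\E W(g)$,
\[
\partial_m\E W(g)=-\Cov\Big(W(g),\sum_sV'_s\Big)=\sum_j\big[\Cov(W(g),W(w_{\chi_j}))-\ip g{w_{\chi_j}}\big].
\]
By Lemma \ref{le:cov} and \eqref{eq:w}, this is at most $C|g|_z$ in absolute value. So $\mathcal M\le C$ for all prior measures.

\step3 Add the potential $t\sum_iY(x_i)^2/(2\tau^2)$, $t\in[0,1]$. Lemma \ref{le:cov} gives $|\partial_t\E W(g)|\le C(1+\mathcal M)|g|_z$, so $\mathcal M\le C$ at $t=1$ by Gronwall's lemma. Finally, add $-t\sum_iy_iY(x_i)/\tau^2$, $t\in[0,1]$. Then
\[
|\partial_t\E W(g)|\le C|g|_z\sum_ie^{-c|x_i-z|}|y_i|\le CR(z)|g|_z .\qedhere
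\]
\end{proof}

\subsection{The force exerted by the constraints}

Let $\Gamma_j=\sum_s\chi_j(s)|V'_s|$. The variable $\Gamma_j$ has no limit in $L^2$ along \eqref{eq:pen} in general, but its integrals against smooth variables stay bounded.

For $j$ fixed and $r\in(0,1]$, we use the finer partition $\varphi_l=\chi_j\,\chi(\cdot/r-l)$, $l\in\Z^d$, with centers $t_l=rl$. These functions sum to $\chi_j$, and at most $Cr^{-d}$ of them are nonzero. By \eqref{eq:w} and Lemma \ref{le:mom}, $|w_{\varphi_l}|_j\le Cr^{-K}$ and $\|\Lambda_{\varphi_l}\|_k\le C_kr^{-K}R(j)$.

\begin{lemma}\label{le:force}
For prior and posterior measures and $G\ge0$, $\E[G\Gamma_j]\le CR(j)^K\big(\|G\|_4+\|\|\nabla G\|\|_4\big)$.
\end{lemma}

\begin{proof}
Let $(\pi_k)_{k\ge0}$ be a smooth partition of unity of $[0,\infty)$ with uniformly bounded derivatives, where $\pi_0$ is supported in $[0,2]$ and $\pi_k$ in $[2^{k-1},2^{k+1}]$ for $k\ge1$. Let $\varsigma:\R\to[-1,1]$ be smooth, equal to $-1$ below $\ell+4\delta$ and to $1$ above $u-4\delta$. Take $\varsigma=-1$ if $u=\infty$.

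For each $k$, use the partition $(\varphi_l)$ at scale $r=c2^{-k/\beta}$, with $c$ so small that $|Y(s)-Y(t_l)|\le\delta$ whenever $\pi_k(N_j)\varphi_l(s)\ne0$. If in addition $V'_s\ne0$, then $\varsigma(Y(t_l))$ is the sign of $V'_s$. Hence
\[
G\,\pi_k(N_j)\,\Gamma_j=\sum_lH_l\sum_sV'_s\varphi_l(s),\qquad H_l=G\,\pi_k(N_j)\,\varsigma(Y(t_l)).
\]
Both $H_l$ and $\nabla H_l$ vanish unless $N_j\in\operatorname{supp}\pi_k$. By \eqref{eq:ibp} and H\"older's inequality,
\[
\E[G\pi_k(N_j)\Gamma_j]\le C2^{Kk}R(j)\big(\|G\|_4+\|\|\nabla G\|\|_4\big)\,\mu(N_j\in\operatorname{supp}\pi_k)^{1/4}.
\]
By Lemma \ref{le:mom} and Markov's inequality, the last factor is at most $C(2^{-k}R(j))^{K+1}$. Summing over $k$ gives the result.
\end{proof}

\begin{lemma}\label{le:wall}
Let $D$ be compact.
\begin{itemize}
\item[(i)] Let $D'$ be a compact subset of a ball of radius $\rho$, and let $A_t=\{\ell-t\le Y\le u+t\text{ on }D'\}$. Then $t\mapsto\ln\P_\theta^D(A_t)$ is $C_\rho$-Lipschitz on $[-3\delta,\infty)$, and $\P^D_\theta(A_{-3\delta})\ge c_\rho$.
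\item[(ii)] For all $z$ and $\rho$, $|\E_\theta^DY(z)-\E_\theta^{D\cap B(z,\rho)}Y(z)|\le Ce^{-c\rho}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Consider the penalty $\Phi=\Phi_k^{D,0}+\Phi_k^{D',t}$. At each site, the derivatives of its two parts do not have opposite signs. Hence $0\le\partial_t\ln\int e^{-\Phi}dP\le\sum_j\E\Gamma_j$, where the sum is over the $j$ such that $\chi_j$ is not identically zero on $D'$. This is at most $C_\rho$ by Lemma \ref{le:force}. Letting $k\to\infty$ gives the Lipschitz bound. By Lemma \ref{le:mom}, $\P_\theta^D(A_t)\ge1/2$ for some $t\le C_\rho$, which gives the lower bound.

(ii) Starting from $D\cap B(z,\rho)$, add one at a time the sets $D'=D\cap\overline Q_j$, for the cubes not contained in $B(z,\rho)$. Each addition changes the mean of $Y(z)$ by $\Cov(Y(z),\one_{A_0})/\E\one_{A_0}$, computed under the current conditioned law. The denominator is at least $c$ by (i). Let
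\[
G=\Big(1-t^{-1}\sup_{x\in D'}\operatorname{dist}(Y(x),[\ell,u])\Big)_+ .
\]
Then $\one_{A_0}\le G\le\one_{A_t}$, so $\|G-\one_{A_0}\|_2\le C\sqrt t$ by (i). Approximating $D'$ by finite sets, for which $|\nabla G|_j\le C/t$, Lemma \ref{le:cov} gives $|\Cov(Y(z),G)|\le Ct^{-1}e^{-c|j-z|}$. Take $t=e^{-c|j-z|/2}$ and sum over $j$.
\end{proof}

\subsection{Dependence on the parameter}

We have $\partial(\Phi+\Psi)=\sum_jX_j$, where
\[
X_j=\Xi_j+O_j,\qquad\Xi_j=\sum_s\chi_j(s)V'_sU(s),\qquad O_j=\sum_i\chi_j(x_i)\,\partial\Psi_i .
\]
Consequently, for a variable $F$ that may depend on $\theta$,
\begin{equation}\label{eq:der}
\partial\ln\int e^{-\Phi-\Psi}dP=-\sum_j\E X_j,\qquad\partial\,\E F=\E\,\partial F-\sum_j\Cov(F,X_j).
\end{equation}
Put $[F]_z=\|F\|_8+\||\nabla F|_z\|_8$.

\begin{lemma}\label{le:der}
For prior and posterior measures,
\begin{gather}
|\Cov(F,X_j)|\le CR(j)^Ke^{-c|j-z|}[F]_z,\label{eq:covX}\\
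|\partial\,\E F|\le\E|\partial F|+CR(z)^K[F]_z.\label{eq:resp}
\end{gather}
Moreover, the function $\theta\mapsto\E X_j$ is bounded by $CR(j)^K$, and is $\gamma$-H\"older with constant $CR(j)^K$.
\end{lemma}

\begin{proof}
We freeze $U$ at scale $r$. Let $\Xi_j^r=\sum_lU(t_l)\sum_sV'_s\varphi_l(s)$, so that $|\Xi_j-\Xi_j^r|\le Cr^\beta N_j\Gamma_j$. Lemma \ref{le:force}, applied to $G=N_j$ and to $G=|F-\E F|N_j$, gives
\begin{equation}\label{eq:freeze}
|\E[\Xi_j-\Xi^r_j]|\le Cr^\beta R(j)^K,\qquad|\Cov(F,\Xi_j-\Xi_j^r)|\le Cr^\beta R(j)^K[F]_z .
\end{equation}
Next, apply \eqref{eq:ibp} with $H=U(t_l)$ and with $H=(F-\E F)U(t_l)$. Writing
\[
Z_j^r=\sum_l\big(\ip{\partial q_{t_l}}{w_{\varphi_l}}-U(t_l)\Lambda_{\varphi_l}\big),
\]
we obtain
\begin{equation}\label{eq:quad}
\E\Xi_j^r=\E Z_j^r,\qquad\Cov(F,\Xi_j^r)=\Cov(F,Z^r_j)+\sum_l\E\big[U(t_l)\ip{\nabla F}{w_{\varphi_l}}\big].
\end{equation}
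The penalty does not appear in $Z_j^r$ or $O_j$, which are quadratic polynomials in variables $W(g)$. By \eqref{eq:q}, \eqref{eq:w} and Lemma \ref{le:mom},
\begin{equation}\label{eq:Z}
[Z_j^r+O_j]_j+\E|\partial(Z^r_j+O_j)|\le Cr^{-K}R(j)^2,
\end{equation}
where $\partial$ is again any partial derivative in $\theta$. Combining \eqref{eq:freeze}--\eqref{eq:Z} with Lemma \ref{le:cov},
\[
|\Cov(F,X_j)|\le CR(j)^K[F]_z\big(r^\beta+r^{-K}e^{-c|j-z|}\big).
\]
The choice $r=e^{-c|j-z|/(K+\beta)}$ proves \eqref{eq:covX}. Summing over $j$ in \eqref{eq:der} proves \eqref{eq:resp}.

Finally, $\E X_j$ differs from $\E[Z_j^r+O_j]$ by at most $Cr^\beta R(j)^K$. Taking $r=1$ bounds $\E X_j$. By \eqref{eq:resp} and \eqref{eq:Z}, $\theta\mapsto\E[Z_j^r+O_j]$ is Lipschitz with constant $Cr^{-K}R(j)^K$. So the values of $\E X_j$ at $\theta$ and $\theta'$ differ by at most $CR(j)^K(r^\beta+r^{-K}|\theta-\theta'|)$. Take $r=\min(1,|\theta-\theta'|^{1/(K+\beta)})$.
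\end{proof}

Let $\mathbb B_z$ be the space of measurable functions $v$ such that $\|v\|_{\infty,z}=\sup_xe^{-a|x-z|}|v(x)|$ is finite. By Lemma \ref{le:mom}, $\|Y\|_{\infty,z}$ has bounded moments under $\P_\theta^D$. The last lemma says that a small Lipschitz functional has a small derivative in $\theta$.

\begin{lemma}\label{le:interp}
If $F:\mathbb B_z\to\R$ is $1$-Lipschitz and $D$ is compact, then
\[
|\E^D_\theta F(Y)-\E^D_{\theta'}F(Y)|\le C|\theta-\theta'|\sup_{\theta''\in\Theta}\big(\E^D_{\theta''}F(Y)^2\big)^\gamma .
\]
\end{lemma}

\begin{proof}
Replace $v$ by its piecewise constant interpolation on a fine grid in a large ball, extended by zero, and then mollify $F$. By Lemma \ref{le:mom}, this reduces the claim to a smooth function $F$ of finitely many values $Y(z_k)$, whose partial derivatives $F_k$ satisfy $\sum_ke^{a|z_k-z|}|F_k|\le C$. Then $[F-\E F]_z\le C$. It suffices to prove $|\partial\,\E F|\le C\varepsilon^\gamma$ for prior measures, where $\varepsilon=\min(1,\|F\|_2)$. Indeed, we can integrate this bound from $\theta$ to $\theta'$ and pass to the limit along \eqref{eq:pen}.

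By \eqref{eq:der}, $\partial\,\E F=\sum_jd_j$, where
\[
d_j=\E\sum_kF_k\,\chi_j(z_k)U(z_k)-\Cov(F,\Xi_j).
\]
By \eqref{eq:covX}, $|d_j|\le Ce^{-c|j-z|}$. On the other hand, $\ip{\nabla F}{w_{\varphi_l}}=\sum_kF_k\varphi_l(z_k)$. So the last sum in \eqref{eq:quad} equals the first term of $d_j$ up to $Cr^\beta$. With \eqref{eq:freeze}, this gives
\[
|d_j|\le Cr^\beta+|\Cov(F,Z_j^r)|\le C(r^\beta+r^{-K}\|F\|_2).
\]
Optimizing in $r$ yields $|d_j|\le C\varepsilon^\gamma$. We conclude by summing over $j$ the geometric mean of the two bounds.
\end{proof}

\section{Proofs for Sections \ref{sec:main} and \ref{sec:matern}}

\subsection{The constrained maximum likelihood estimator}

\begin{proof}[Proof of Theorem \ref{th:cmle}]
\step1 \emph{Decomposition of the score.} Fix $n$. With $\Phi=\Phi_k^{D_n,0}$, the function
\[
\cL^k(\theta)=-\tfrac n2\ln(2\pi)+\ln\int e^{-\Phi-\Psi}dP-\ln\int e^{-\Phi}dP
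\]
converges pointwise to $\cL_{n,c}(\theta)$ as $k\to\infty$. By \eqref{eq:der}, $\partial\cL^k=\sum_js_j$, where $s_j(\theta,y)$ is the prior mean of $X_j$ minus its posterior mean. Only $Cn$ indices $j$ contribute, and they do not depend on $k$. For the posterior measure,
\[
\partial_{y_i}\E X_j=\E\,\partial_{y_i}O_j+\tau^{-2}\Cov(Y(x_i),X_j).
\]
Lemma \ref{le:der} therefore gives
\begin{equation}\label{eq:s}
|s_j|\le CR(j)^K,\qquad|s_j(\theta,y)-s_j(\theta',y)|\le CR(j)^K|\theta-\theta'|^\gamma,\qquad|\partial_{y_i}s_j|\le CR(j)^Ke^{-c|x_i-j|}.
\end{equation}
By the Arzel\`a--Ascoli theorem, the $s_j$ converge locally uniformly in $(\theta,y)$ along a subsequence of $k$. Hence $\cL_{n,c}$ is continuously differentiable and $\partial\cL_{n,c}=\sum_js_j$, where the limits $s_j$ are locally Lipschitz in $y$ and satisfy \eqref{eq:s}, the last bound almost everywhere.

Write $S(\theta)=\nabla_\theta\cL_{n,c}(\theta)$. The density of $y$ is at most a Gaussian density divided by $\P_\theta(Y\in\cE(D_n))$. For fixed $n$, this probability is bounded below on $\Theta$ by Lemma \ref{le:wall}(i). We may thus differentiate under the integral sign: for $F$ of polynomial growth,
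\begin{equation}\label{eq:score}
\E_\theta^{D_n}S(\theta)=0,\qquad\nabla_\theta\,\E^{D_n}_\theta F(y)=\Cov^{D_n}_\theta(F(y),S(\theta)).
\end{equation}

\step2 \emph{Cumulants.} In this step the data follow $\P_{\theta''}^{D_n}$, for any $\theta''\in\Theta$. By Lemma \ref{le:mom}, the $y_i$ have bounded moments. So does $R(j)$, because $\sum_i(1+|x_i-j|)^{-k}\le C$ for $k>d$. For locally Lipschitz functions $F,G$ of $y$ with derivatives of polynomial growth,
\begin{equation}\label{eq:covy}
|\Cov(F,G)|\le C\sum_{i,i'}e^{-c|x_i-x_{i'}|}\|\partial_{y_i}F\|_2\|\partial_{y_{i'}}G\|_2 .
\end{equation}
To see this, condition on $Y$. The mean conditional covariance is at most $\tau^2\sum_i\|\partial_{y_i}F\|_2\|\partial_{y_i}G\|_2$, by the Gaussian covariance identity for $\epsilon$. The covariance of the conditional means is bounded by Lemma \ref{le:cov}, since $\nabla\E[F\mid Y]=\sum_i\E[\partial_{y_i}F\mid Y]\,q_{x_i}$.

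Now consider $Cn$ variables $\xi_j(y)$ with $|\xi_j|\le C\varepsilon R(j)^K$ and $|\partial_{y_i}\xi_j|\le CR(j)^Ke^{-c|x_i-j|}$, where $\varepsilon\le1$. We bound the joint cumulant of $\xi_{j_1},\dots,\xi_{j_k}$, $k\ge2$, by a standard argument (see for instance \cite{DN}). It is at most $C_k\varepsilon^k$. If $\{j_1,\dots,j_k\}$ has diameter $\rho>0$, it splits into two groups at distance at least $\rho/k$. The cumulant would vanish if one group were replaced by an independent copy. This replacement changes each mixed moment by the covariance of two products, one from each group, which is at most $C_ke^{-c_k\rho}$ by \eqref{eq:covy}. Expanding the cumulant in moments shows that it is at most $C_ke^{-c_k\rho}$. Taking the geometric mean of the two bounds and summing over the indices, we get
\begin{equation}\label{eq:cum}
\Big|\operatorname{cum}_k\Big(\sum_j\xi_j\Big)\Big|\le C_kn\varepsilon^{k/2}\quad(k\ge2),\qquad\text{hence}\qquad\Big\|\sum_j(\xi_j-\E\xi_j)\Big\|_{2k}\le C_k\sqrt{n\varepsilon}.
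\end{equation}

\step3 \emph{Rate of convergence.} Let $G_n(\theta)=n^{-1/2}(S(\theta)-\E^cS(\theta))$, so that $\Delta_n=G_n(\theta_0)$. Apply \eqref{eq:cum} to $\xi_j=s_j(\theta,\cdot)$ and to $\xi_j=s_j(\theta,\cdot)-s_j(\theta',\cdot)$. For every $k$,
\[
\|G_n(\theta)\|_{2k}\le C_k,\qquad\|G_n(\theta)-G_n(\theta')\|_{2k}\le C_k|\theta-\theta'|^{\gamma/2}.
\]
By Kolmogorov's criterion, the $C^{\gamma/4}(\Theta)$ norm of $G_n$ has all its moments bounded in $n$. Moreover,
\begin{equation}\label{eq:expand}
\cL_{n,c}(\theta)-\cL_{n,c}(\theta_0)=-\KL_n(\theta_0,\theta)+\sqrt n\,(\theta-\theta_0)^\top\int_0^1G_n(\theta_0+s(\theta-\theta_0))\,ds .
\end{equation}
The left side is nonnegative at $\widehat\theta_n$. Condition-Ident thus gives $\sqrt n|\widehat\theta_n-\theta_0|\le C\sup_\Theta|G_n|$, which has bounded moments of all orders.

\step4 \emph{Local asymptotic normality.} By \eqref{eq:cum}, $J_n\preceq CI_p$, and the cumulants of $\Delta_n$ of order at least three tend to zero. So $\Delta_n\to\mathcal N(0,J)$ along any subsequence on which $J_n\to J$. Let $\lambda_n(t)=\cL_{n,c}(\theta_0+t/\sqrt n)-\cL_{n,c}(\theta_0)$ and $b_n(t)=\KL_n(\theta_0,\theta_0+t/\sqrt n)$. By \eqref{eq:expand} and the H\"older bound on $G_n$,
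\[
\sup_{|t|\le M}|\lambda_n(t)-t^\top\Delta_n+b_n(t)|=o_\P(1).
\]
It remains to identify $b_n$. By \eqref{eq:score} and the variance bound in \eqref{eq:cum}, we have $|(\E^{D_n}_\theta-\E^{D_n}_{\theta'})S(\theta'')|\le Cn|\theta-\theta'|$ for all $\theta''$. Integrating in $\theta''$ from $\theta'$ to $\theta$ gives
\begin{equation}\label{eq:KLup}
\KL_n(\theta,\theta')+\KL_n(\theta',\theta)\le Cn|\theta-\theta'|^2 .
\end{equation}
Let $(t_n)$ be bounded. By \eqref{eq:KLup}, $b_n(t_n)$ and $\E^c[\lambda_n(t_n)e^{\lambda_n(t_n)}]$ are bounded. So the variables $e^{\lambda_n(t_n)}$, which have mean one, are uniformly integrable. Take a subsequence on which $t_n\to t$, $J_n\to J$ and $b_n(t_n)\to b_\infty$. Then $\lambda_n(t_n)\to\mathcal N(-b_\infty,t^\top Jt)$, and the exponential of this limit has mean one. Thus $b_\infty=t^\top Jt/2$. It follows that $b_n(t)-t^\top J_nt/2\to0$ uniformly on bounded sets, which proves \eqref{eq:lan}. Condition-Ident gives $b_n(t)\ge c|t|^2$, so $J_n\succeq cI_p$ for $n$ large. This proves (i).

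\step5 \emph{Conclusion.} Both $\widehat t=\sqrt n(\widehat\theta_n-\theta_0)$ and $t^*=J_n^{-1}\Delta_n$ are bounded in probability, and $\theta_0+t^*/\sqrt n\in\Theta$ with probability tending to one. On this event, by \eqref{eq:lan},
\[
0\le\lambda_n(\widehat t\,)-\lambda_n(t^*)=-\tfrac12(\widehat t-t^*)^\top J_n(\widehat t-t^*)+o_\P(1).
\]
Hence $\widehat t=t^*+o_\P(1)$. With step 3, this proves (ii). Finally, $2\lambda_n(\widehat t\,)=\Delta_n^\top J_n^{-1}\Delta_n+o_\P(1)$, which proves (iii).
\end{proof}

\subsection{Identifiability}

\begin{proof}[Proof of Proposition \ref{pr:ident}]
Fix $\theta\ne\theta'$, put $\mathsf d=|\theta-\theta'|$, and write $\E_\theta$ for $\E^{D_n}_\theta$ in this proof. For each $h$-resolved point $z$, we construct a $C$-Lipschitz function $T_z$ of the observations located in $B(z,1/h)$ such that
\begin{equation}\label{eq:Tz}
\E_{\theta'}T_z-\E_\theta T_z\ge c\,\mathsf d ,
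\end{equation}
provided that $h\le h_0$. Steps 1 to 4 use only prior measures, so their constants, and $h_0$, do not depend on the design.

\step1 \emph{Test functions.} Consider the compact set of triples $(\vartheta,\vartheta',e)$ with $|e|=1$ and $\vartheta'-\vartheta=|\vartheta'-\vartheta|e$. To each triple associate the function $(1/f_{\vartheta'}-1/f_\vartheta)/|\vartheta'-\vartheta|$, or $e\cdot\nabla_\vartheta(1/f_\vartheta)$ if $\vartheta'=\vartheta$. This function is even, continuous, of polynomial growth and, by assumption, not identically zero. So its integral against $|\widehat\varphi|^2$ is nonzero for some real Schwartz function $\varphi$, hence for some real $\varphi\in C_c^\infty$. This integral is continuous in the triple. By compactness, there is a finite family of functions $\varphi$ such that, for all $\vartheta,\vartheta'$, one of them satisfies
\begin{equation}\label{eq:family}
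\Big|\int\varphi\,(\zeta_{\varphi,\vartheta'}-\zeta_{\varphi,\vartheta})\Big|\ge c|\vartheta-\vartheta'| .
\end{equation}
We add to the family a function $\varphi_0$ with positive integral. After multiplication by constants and translation, all these functions are bounded by $\delta$ and supported in a ball $B=B(z,\rho)$, with $\rho$ fixed.

\step2 \emph{An identity for the conditioned process.} For $\varphi$ in the family and $v\in\mathbb B_z$, let
\[
\lambda_\theta(v)=\int(v-m)\zeta_{\varphi,\vartheta}-\tfrac12\int\varphi\,\zeta_{\varphi,\vartheta}.
\]
Let $H$ be bounded and vanish unless $\ell+\delta\le v\le u-\delta$ on $B$. When $H(Y+\varphi)\ne0$, the events $Y\in\cE(D_n)$ and $Y+\varphi\in\cE(D_n)$ coincide. The Cameron--Martin formula therefore remains valid after conditioning:
\begin{equation}\label{eq:CM}
\E_\theta[H(Y+\varphi)]=\E_\theta[H(Y)e^{\lambda_\theta(Y)}].
\end{equation}
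For $k=1,2,3$, let
\[
A_k=\{v:\ \ell+k\delta\le v\le u-k\delta\text{ on }B,\ \|v\|_{\infty,z}\le M+3-k\}.
\]
By Lemmas \ref{le:wall}(i) and \ref{le:mom}, we can fix $M$ so that $Y\in A_3$ has probability at least $c$ for every parameter. Note that $A_3+\varphi\subset A_2$. Let $H_0:\mathbb B_z\to[0,1]$ be $C$-Lipschitz, equal to one on $A_2$ and to zero outside $A_1$. Put
\[
Z=(\lambda_{\theta'}-\lambda_\theta)/\mathsf d,\qquad H=H_0Z,\qquad G(v)=H(v+\varphi)-H(v)e^{\lambda_\theta(v)}.
\]
By \eqref{eq:w}, $G$ is bounded and $C$-Lipschitz on $\mathbb B_z$. Applying \eqref{eq:CM} at $\theta$ and at $\theta'$ gives $\E_\theta G(Y)=0$ and
\begin{equation}\label{eq:G}
\E_{\theta'}G(Y)=\E_{\theta'}\big[H_0Z(e^{\lambda_{\theta'}}-e^{\lambda_\theta})\big]\ge c\,\mathsf d\,\E_{\theta'}[H_0Z^2].
\end{equation}

Let $\varepsilon_0\le1/2$ be a small constant. We show that $\E_{\theta'}[H_0Z^2]\ge c$ in two cases.

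(a) Suppose that $|m-m'|\ge\mathsf d/2$ and $|\vartheta-\vartheta'|<\varepsilon_0\mathsf d$. Take $\varphi=\varphi_0$. On $A_3$, $Z$ equals $\mathsf d^{-1}(m-m')\int\zeta_{\varphi_0,\vartheta}$ up to $C\varepsilon_0$, and $\int\zeta_{\varphi_0,\vartheta}=\widehat\varphi_0(0)/\widehat q(0)^2\ge c$. Fixing $\varepsilon_0$ small, we get $|Z|\ge c$ on $A_3$.

(b) Suppose that $|\vartheta-\vartheta'|\ge\varepsilon_0\mathsf d$. Take $\varphi$ as in \eqref{eq:family}, so that $|Z(v+\varphi)-Z(v)|\ge c$ for all $v$. By \eqref{eq:CM} applied to $H_0Z^2$,
\[
C\,\E_{\theta'}[H_0Z^2]\ge\E_{\theta'}\big[\one_{A_3}(Y)\big(Z(Y)^2+Z(Y+\varphi)^2\big)\big]\ge c .
\]

\step3 \emph{Passing to the observations in cases (a) and (b).} Tile $\R^d$ by cubes of side $\sqrt h$. On each tile contained in $B(z,1/h)$, let $y^h$ be the average of the observations in that tile, and set $y^h=0$ elsewhere. Write $y^h=Y^h+\tau\epsilon^h$ accordingly. Each average involves at least $ch^{-d/2}$ points. So, by Lemma \ref{le:mom} and the Gaussian maximal inequality, $\|Y^h-Y\|_{\infty,z}$ and $\|\epsilon^h\|_{\infty,z}$ tend to zero in $L^2$ as $h\to0$. This convergence, like each $o(1)$ below, is uniform in the parameters, in $z$, in $D_n$ and in the design.

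Let $T_z=G(y^h)$ and $F_\tau(v)=\E_\epsilon[G(v^h+\tau\epsilon^h)]-G(v)$. Then $F_\tau$ is $C$-Lipschitz, $\|F_\tau(Y)\|_2=o(1)$, and $|F_\tau-F_{\tau'}|\le o(1)|\tau-\tau'|$. By Lemma \ref{le:interp},
\[
\E_{\theta'}T_z-\E_\theta T_z=\E_{\theta'}G(Y)-\E_\theta G(Y)+o(1)\,\mathsf d .
\]
With \eqref{eq:G}, this proves \eqref{eq:Tz} for $h$ small.

\step4 \emph{The noise parameter.} If neither (a) nor (b) holds, then $|\tau-\tau'|\ge\mathsf d/2$. Choose two observation points $x_i\ne x_{i'}$ within distance $Ch$ of $z$, and let $F(v)=1-\cos(v(x_i)-v(x_{i'}))$. Then
\[
\E_\theta\cos(y_i-y_{i'})=e^{-\tau^2}(1-\E_\theta F(Y)),\qquad\|F(Y)\|_2=o(1).
\]
By Lemma \ref{le:interp}, these expectations at $\theta'$ and $\theta$ differ by $e^{-\tau'^2}-e^{-\tau^2}+o(1)\mathsf d$. So \eqref{eq:Tz} holds for $T_z=\pm\cos(y_i-y_{i'})$ and $h$ small.

\step5 \emph{The divergence.} Fix $h=h_0$ as above, and let $T$ be the sum of the $T_z$ over $\lceil c_0n\rceil$ resolved points. Each $T_z$ involves a bounded number of observations, and each observation enters a bounded number of the $T_z$. So $T$ is $C\sqrt n$-Lipschitz in $y$ and, by \eqref{eq:Sigma}, in $(W,\epsilon)$. By \eqref{eq:conc}, $\ln\E_\theta e^{s(T-\E_\theta T)}\le Cns^2$ for all $s$. The variational formula for the Kullback--Leibler divergence now gives
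\[
\KL_n(\theta',\theta)\ge\sup_{s>0}\big\{s(\E_{\theta'}T-\E_\theta T)-Cns^2\big\}\ge cn\,\mathsf d^2 .\qedhere
\]
\end{proof}

\subsection{The unconstrained estimator and the Mat\'ern model}

\begin{proof}[Proof of Theorem \ref{th:mle}]
\step1 Define
\[
U_1(\theta)=\tfrac1n\one^\top\Sigma_\theta^{-1}(y-m\one),\qquad U_2(\theta)=\tfrac1n(y-m\one)^\top\Sigma_\theta^{-1}(y-m\one)-1 .
\]
Both vanish at an interior maximizer of $\cL_n$, as is seen by differentiating in $m$ and along a common scaling of $(\sigma^2,\tau^2)$. By \eqref{eq:Sigma}, they are Lipschitz in $\theta$ with constant $C(1+|y|^2/n)$. By \eqref{eq:conc} and Lemma \ref{le:mom}, $|y|^2/n$ has a bounded mean, and $|y|^2/n$, $U_1(\theta_0)$ and $U_2(\theta_0)$ have variances $O(1/n)$. It therefore suffices to show that $|\E^cU_1(\theta_0)|+|\E^cU_2(\theta_0)|\ge c$ for $n$ large.

\step2 Let $m_0+b_n$ be the mean of $Y$ under $\P^c$ at the center of $D_n$. The sequence $(b_n)$ is bounded. By Lemma \ref{le:wall}(ii) and stationarity, $|\E^cy_i-m_0-b_n|\le Ce^{-c\rho}$ when $x_i$ is at distance at least $\rho$ from the boundary of $D_n$. For fixed $\rho$, this holds for all but $o(n)$ indices. Hence $|\E^cy-(m_0+b_n)\one|=o(\sqrt n)$. With $\Sigma=\Sigma_{\theta_0}$, it follows that
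\[
\E^cU_2(\theta_0)-b_n\E^cU_1(\theta_0)=-\tfrac1n\tr\big(\Sigma^{-1}(\Sigma-\Cov^c(y))\big)+o(1).
\]
By \eqref{eq:conc}, $\Sigma-\Cov^c(y)$ is positive semidefinite. In view of \eqref{eq:Sigma}, it remains to show that $\Var^cY(x_i)\le k_{\vartheta_0}(0)-c$.

\step3 By Pr\'ekopa's theorem, the law of $Y(x_i)$ under $\P^c$ has a log-concave density with respect to $\mathcal N(0,k_{\vartheta_0}(0))$. It is thus the law of $\mathcal T(\xi)$, where $\xi\sim\mathcal N(0,k_{\vartheta_0}(0))$ and $\mathcal T$ is nondecreasing and $1$-Lipschitz. We have $\mathcal T\ge\ell$ because $x_i\in D_n$, and $\mathcal T(0)\le C$ because the mean is bounded. With an independent copy $\xi'$,
\[
k_{\vartheta_0}(0)-\Var^cY(x_i)=\tfrac12\E\big[(\xi-\xi')^2-(\mathcal T(\xi)-\mathcal T(\xi'))^2\big].
\]
The integrand is nonnegative. For a large constant $M$, it is at least one on the event $\{-1\le\xi\le0,\ \xi'\le-M\}$, whose probability is a positive constant.
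\end{proof}

\begin{proof}[Proof of Corollary \ref{co:matern}]
We have $\psi_\vartheta=\kappa-(\nu+d/2)\ln(1+\omega^\top A\omega)$, where $\kappa$ is a smooth function of $\vartheta$. For $|\mathrm{Im}\,\omega|$ small, $\mathrm{Re}(1+\omega^\top A\omega)\ge c(1+|\omega|^2)$. Condition-Spec follows, with $\beta_0=\min(1,\min_\Theta\nu)$.

The growth of $\psi_\vartheta$ at infinity determines $\nu$, its Hessian at zero then determines $A$, and its value at zero then determines $\sigma^2$. The same three steps show that a directional derivative of $\psi_\vartheta$ vanishes identically only in the zero direction. Proposition \ref{pr:ident} and Theorems \ref{th:mle} and \ref{th:cmle} therefore apply.
\end{proof}

\section{Proofs for Section \ref{sec:ext}}

\begin{proof}[Proof of Proposition \ref{pr:pred}]
For any predictor $Z$, the excess of $\MSE_x(Z)$ over its minimum is $\E^c[(Z-\widehat Y_{c,\theta_0}(x))^2]$.

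(i) Apply \eqref{eq:resp} to $F=Y(x)$ and pass to the limit along \eqref{eq:pen}. This shows that $\theta\mapsto\widehat Y_{c,\theta}(x)$ is Lipschitz with constant $CR(x)^K$. Both $R(x)$ and $\sqrt n|\widehat\theta_n-\theta_0|$ have bounded moments of all orders, so the claim follows from the Cauchy--Schwarz inequality.

(ii) We have $\widehat Y_\theta(x)=m+\sum_i\lambda_i(y_i-m)$, where
\[
\lambda_i=\tau^{-2}\Cov_\theta(Y(x),Y(x_i)\mid y)=\tau^{-2}\ip{q_x}{(I+M)^{-1}q_{x_i}},\qquad Mg=\tau^{-2}\sum_i\ip{q_{x_i}}gq_{x_i}.
\]
Lemma \ref{le:cov} gives $|\lambda_i|\le Ce^{-c|x_i-x|}$. By \eqref{eq:Sigma}, $0\preceq M\preceq CI$. With \eqref{eq:q}, this gives $\lambda_{i_0}\ge c$ if $|x-x_{i_0}|\le\rho_1$ and $\rho_1$ is small. These bounds are uniform in $\theta$. Hence, on $\{\epsilon_{i_0}\le0\}$,
\[
\sup_{\theta\in\Theta}\widehat Y_\theta(x)\le c\,\epsilon_{i_0}+C+C\sum_ie^{-c|x_i-x|}\big(|Y(x_i)|+\one_{\{i\ne i_0\}}|\epsilon_i|\big).
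\]
The sum has a bounded mean and is independent of $\epsilon_{i_0}$. So $\sup_\theta\widehat Y_\theta(x)\le\ell-1$ with probability at least $c$. Since $\widehat Y_{c,\theta_0}(x)\ge\ell$ for $x\in D_n$, the excess error is at least $c$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:knots}]
Choose $\beta\in(\beta',\beta_0)$. The total variation distance between $\P_\theta^{D_n}$ and $\P_\theta^{\widetilde D_n}$ equals $\P_\theta^{\widetilde D_n}(Y\notin\cE(D_n))$. If the bounds are violated in $D_n\cap Q_j$, then either $N_je_n^\beta>t$, or $Y(s)\notin[\ell+t,u-t]$ for some knot $s\in B(j,2\rho_0)$. By Lemmas \ref{le:mom} and \ref{le:wall}(i), for $0<t\le3\delta$ the distance is at most
\[
C_kn\big((e_n^\beta/t)^k+t\big).
\]
With $t=n^{-(1+\beta/\beta')/2}$ and $k$ large, this tends to zero uniformly in $\theta$.

By Proposition \ref{pr:ident}, Theorem \ref{th:cmle} also applies to the model with constraint set $\widetilde D_n$. Denote its score and information by $\widetilde\Delta_n$ and $\widetilde J_n$. By the total variation bound, its expansions remain valid under $\P^c$. The same bound shows that the ratio of the two likelihoods at $\theta_0+t/\sqrt n$ tends to one in probability under that parameter. By \eqref{eq:KLup}, $\P^c$ is contiguous to these laws of $y$, so the convergence also holds under $\P^c$. Comparing the two expansions \eqref{eq:lan}, we get for each $t\in\R^p$
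\[
t^\top(\Delta_n-\widetilde\Delta_n)-\tfrac12t^\top(J_n-\widetilde J_n)t=o_\P(1).
\]
Using $t$ and $-t$ gives $\Delta_n-\widetilde\Delta_n=o_\P(1)$ and $J_n-\widetilde J_n\to0$. The result follows from Theorem \ref{th:cmle}(ii).
\end{proof}

\end{document}
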